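\documentclass[onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\KK}{\mathcal{K}}
\allowdisplaybreaks

\begin{document}

\title{Uniform Bounds for Electromagnetic, Gravitational, and Plasma Perturbations of Magnetized LRS Class II Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study first order perturbations of homogeneous, locally rotationally symmetric (LRS) class II cosmologies containing a plasma and a magnetic field of arbitrary strength. The closed system known for this class is restricted to cold magnetohydrodynamics (MHD), has coefficients that can become singular, and has mostly been explored numerically. We derive a system that is regular for all wave numbers and covers warm plasmas, in the multifluid description as well as in ideal, resistive, and Hall MHD. On every such background that approaches de Sitter expansion, we prove an energy bound valid for all future times. Its constant is independent of the wave numbers, the resistivity, the charges, and the collision rates. The backgrounds are therefore linearly stable, and magnetic perturbations decay at least as the inverse square of the scale factor. We also treat the short wave length limit with an error estimate. At fixed initial shear, the field generated by a gravitational wave tends to a non-zero value in resistive MHD, while it vanishes at least linearly with the wave length in ideal MHD. This provides a mechanism for a previously unexplained difference between numerical and analytical results.
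\end{abstract}

\maketitle

\section{Introduction}

Galactic dynamos need seed fields, and many proposed seeds are very weak. It has therefore been asked whether gravitational perturbations can strengthen a magnetic field within classical general relativity. Calculations on FLRW backgrounds have found an enhancement that is quadratic in the length scale \cite{TDM,Betschart,Zunckel}, as well as superadiabatic or resonant growth, depending on the conductivity \cite{Tsagas}. Other authors have found the effect to be small \cite{Fenu,Mongwane}. One difficulty is that an isotropic background cannot carry a magnetic field, so the interaction has to be treated at second order or in a weak field approximation.

On an anisotropic background the interaction is linear, and the back-reaction can be kept in full. Ideal MHD perturbations of Bianchi I models were studied in \cite{TM,DM}, with solutions obtained for weak fields or weak anisotropy. Resistive perturbations of a particular Bianchi I solution were integrated numerically in \cite{Kleidis}. The work closest to ours is that of Semr\'en \cite{Semren}, who considered homogeneous LRS class II backgrounds with flat, spherical, or hyperbolic 2-sheets and reduced the cold resistive MHD equations to two closed sets of ordinary differential equations. That reduction divides by the wave numbers and by an auxiliary function that can cross zero. The generated fields were computed numerically for selected data on one background. At short wave lengths they approached a constant, in contrast to the linear scaling found in \cite{Zunckel}, and the reason was left open.

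In this paper we remove the singular denominators and the cold MHD assumption (Theorem~\ref{th:system}). Our main result, Theorem~\ref{th:bound}, bounds every solution for all future times when the background approaches de Sitter expansion, uniformly in the length scale and in the electrical properties of the plasma. Theorem~\ref{th:short} then shows that the resistivity decides between the two short wave length behaviors.

Several of our tools come from earlier work. The slicing condition and the time weights of the gravitational variables are those used by Fournodavlos and Schlue for the vacuum equations \cite{FS}; see also \cite{RS} for parabolic slicings. A symmetric first order form of Einstein's equations in a transported triad appears in \cite{FSm}. With a positive cosmological constant, nonlinear stability is known for uncharged fluids near FLRW \cite{Speck,HS,LW} and for source-free electromagnetic fields near de Sitter space \cite{Friedrich}. Those results do not include a conducting fluid, and we know of no corresponding bound for one, even at linear order. The wave conversion in Theorem~\ref{th:short} is the Gertsenshtein effect \cite{Gert,Raffelt}, recently studied on curved backgrounds in \cite{GP1,GP2}. What we add there is a derivation, with error control, from the full equations for a self-gravitating resistive plasma.

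\section{Spacetime Dynamics}\label{sec:dyn}

We use Lorentz-Heaviside units with $c=8\pi G=1$, and fix a unit of length so that all quantities are dimensionless. The metric obeys Einstein's equations with cosmological constant $\Lambda$. The sources are a Maxwell field and finitely many perfect fluids. Each fluid has a conserved particle number, a rest mass density $\rho$, a pressure $p\geq0$, and a constant adiabatic index $\gamma$. Its energy density is $\rho+p/(\gamma-1)$, so its enthalpy density is
\begin{equation}
w=\rho+\frac{\gamma p}{\gamma-1}.
\end{equation}
We assume either that $\rho>0$ and $4/3\leq\gamma\leq2$, or that $\rho=0$, $p>0$, and $\gamma=4/3$. This includes cold matter, warm gases, and radiation, and it gives $\gamma p<w$. The component label $(i)$ is usually suppressed, and $\sum$ denotes a sum over the components.

The electric field $E$, the current $J$, and the fluid velocities $v$ will be of first order, while the magnetic field $B$ is of zeroth order. Ohmic and frictional heating are then of second order. We neglect heat exchange between the components, so each flow is adiabatic to first order. It remains to specify $J$ and the force density $f$ on each fluid. In the \emph{multifluid description},
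\begin{equation}
f_{(i)}=\rho_{c(i)}\left(E+v_{(i)}\times B\right)-\sum_j\nu_{ij}\left(v_{(i)}-v_{(j)}\right),\qquad J=\sum\rho_c v,\label{multi}
\end{equation}
where the background charge densities $\rho_{c(i)}$ add up to zero and $\nu_{ij}=\nu_{ji}\geq0$. In the \emph{MHD description} there is one fluid, with
\begin{equation}
f=J\times B,\qquad E+v\times B=\eta J.\label{mhd}
\end{equation}
Here $\eta$ is either zero or a tensor with positive definite symmetric part that shares the continuous symmetries of the background. An antisymmetric part gives a Hall term. Both $\eta$ and $\nu_{ij}$ may be arbitrary smooth functions of time.

In both descriptions $\sum f=J\times B$, and
\begin{equation}
J\cdot E-\sum v\cdot f\geq0.\label{diss}
\end{equation}
Indeed, the left hand side equals $\frac12\sum_{i,j}\nu_{ij}|v_{(i)}-v_{(j)}|^2$ for Eq.~\eqref{multi} and $J\cdot\eta J$ for Eq.~\eqref{mhd}.

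\section{Background Spacetimes}

The backgrounds have the line element
\begin{equation}
ds^2=-dt^2+a_1^2(t)\,dz^2+a_2^2(t)\,d\Omega_\kappa^2,
\end{equation}
where $d\Omega^2_\kappa$ has constant curvature $\kappa\in\{0,\pm1\}$. We write $h_{ab}$ and $D_a$ for the metric and derivative on the slices, $n^a$ for the unit vector along $z$, and $N_{ab}=h_{ab}-n_an_b$. The fluids are at rest and $B=\BB n$. With $H_j=\dot a_j/a_j$, the expansion tensor is
\begin{equation}
K_{ab}=\tfrac13\Theta h_{ab}+\sigma_{ab},\qquad \sigma_{ab}=\Sigma\left(n_an_b-\tfrac12N_{ab}\right),\qquad \Theta=H_1+2H_2,\qquad\Sigma=\tfrac23(H_1-H_2).
\end{equation}
The Einstein tensor of the slices is $-\KK n_an_b$, where $\KK=\kappa/a_2^2$. All these tensors are annihilated by $D_a$.

Define the mean scale factor by $\dot a/a=\Theta/3$ and $a(t_0)=1$. The zeroth order equations give $\rho\propto a^{-3}$, $p\propto a^{-3\gamma}$, $\BB\propto a_2^{-2}$, and
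\begin{equation}
\dot\Sigma+\Theta\Sigma=\tfrac23\left(\KK-\BB^2\right),\qquad \dot\Theta=\KK-\tfrac94\Sigma^2-\BB^2-\tfrac32\sum w.\label{bg}
\end{equation}
We call the background \emph{asymptotically de Sitter} if $\Lambda>0$, it exists for all $t\geq t_0$, and $H_1,H_2\to\sqrt{\Lambda/3}$. By Wald's theorem \cite{Wald}, this holds whenever $\Lambda>0$, $\kappa\leq0$, and $\Theta(t_0)>0$. Appendix~\ref{app:bg} verifies it for the main example of \cite{Semren}, which has spherical sheets.

\begin{lemma}\label{lem}
On an asymptotically de Sitter background, $a_1/a$ and $a_2/a$ have positive limits. Moreover, there is a constant $C_0$ such that
\begin{equation}
|\Sigma|+|\dot\Sigma|+|\dot\Theta|+|\KK|+|\BB|\leq \frac{C_0}{a^2},\qquad w\leq \frac{C_0}{a^3},\qquad p\leq \frac{C_0}{a^4},\qquad |\Theta|+\frac1a+\int_{t_0}^\infty\frac{dt}{a}\leq C_0.\label{decay}
\end{equation}
\end{lemma}

\begin{proof}
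Since $a_2$ grows exponentially, $\KK$ and $\BB$ decay exponentially. By Eq.~\eqref{bg}, so does $\Sigma$. Hence $\ln(a_1/a_2)$ converges, which proves the first claim and gives $\KK,\BB=O(a^{-2})$. Now $(a^3\Sigma)\dot{}=O(a)$, and $\int_{t_0}^ta\,dt'=O(a)$ because $\dot a/a$ has a positive limit. Thus $\Sigma=O(a^{-2})$. The other bounds follow from Eq.~\eqref{bg}, the scaling of $\rho$ and $p$, and the exponential growth of $a$.
\end{proof}

\section{Perturbations}

We foliate the perturbed spacetime with zero shift and lapse $1+\varphi$, and use an orthonormal triad that is Fermi-Walker transported along the normal. The perturbation $\delta$ of a tensor will mean the perturbation of its triad components, regarded as a tensor on the background. A dot is the time derivative of these components.

Let $\theta^a$ be the co-triad and $\Gamma^a$ its connection forms on a slice, so that $d\theta^a+\epsilon_{abc}\Gamma^b\wedge\theta^c=0$. Besides $\varphi$, $E$, and $v$, our variables are defined by
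\begin{equation}
\delta\theta^a=\psi_{ab}\theta^b,\qquad\delta\Gamma^a=\chi_{ab}\theta^b,\qquad\delta\sigma_{ab}=s_{ab},\qquad\delta B_a=\beta_a,\qquad\delta p=\gamma p\,y,
\end{equation}
together with the relative perturbation $\Delta$ of each number density. The tensor $s$ is symmetric and trace-free, whereas $\psi$ and $\chi$ need not be. The acceleration of the normal is $A_a=D_a\varphi$.

As in \cite{FS}, the slices are fixed by
\begin{equation}
\delta\Theta=\varphi.\label{gauge}
\end{equation}
This is no restriction. Displacing the slices by a time $\tau$ adds $\dot\tau$ to $\varphi$ and $D^2\tau+\dot\Theta\tau$ to $\delta\Theta$. Condition \eqref{gauge} is therefore reached by solving the forward heat equation
\begin{equation}
\dot\tau-D^2\tau-\dot\Theta\tau=\delta\Theta-\varphi,\qquad\tau(t_0)=0,\label{heat}
\end{equation}
which leaves the initial slice and its data unchanged.

Below, juxtaposition denotes a matrix product, a centered dot denotes full contraction, and angular brackets on indices denote the symmetric trace-free part. The curl acts on the last index, $(\curl X)_{ab}=\epsilon_{bcd}D_cX_{ad}$.

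\section{Harmonic Decomposition}\label{sec:harm}

We use the harmonics of \cite{BFK,Semren}. Let $\delta_a$ be the derivative on the 2-sheets, and let $\delta^2Q=-k_\perp^2Q/a_2^2$. The vector harmonic $Q_a$ and the trace-free tensor harmonic $Q_{ab}$ satisfy
\begin{equation}
a_2\delta_aQ=Q_a,\qquad a_2\delta_aQ_b=Q_{ab}-\tfrac12k_\perp^2N_{ab}Q,\qquad a_2\delta^bQ_{ab}=-\tfrac12\tilde k_\perp^2Q_a,\qquad \tilde k_\perp^2=k_\perp^2-2\kappa.
\end{equation}
The odd harmonics are their duals on the sheets. All are multiplied by $e^{ik_\parallel z}$, and we set $k^2=k_\parallel^2+k_\perp^2$.

We normalize the vector and tensor harmonics by dividing by $k_\perp$ and $k_\perp\tilde k_\perp/\sqrt2$, respectively. On the sphere, those that vanish identically are omitted. Each gradient, divergence, and curl used below then becomes a matrix whose entries are constant multiples of
\begin{equation}
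k_\parallel/a_1,\qquad k_\perp/a_2,\qquad\tilde k_\perp/a_2.\label{entries}
\end{equation}
For $\kappa=0$ these are the matrices for Cartesian plane waves, which we also use when $k_\perp=0$.

We write $\langle\,,\rangle$ and $\|\ \|$ for the real $L^2$ product and norm with respect to the time independent measure $dz\,d\Omega_\kappa$. The perturbations are assumed to be smooth, and either to live on a compact quotient or to be square integrable with all their derivatives. Then the curl is symmetric and the divergence is minus the adjoint of the gradient. The same holds for a single harmonic, with $\|\ \|$ read as the Euclidean norm of its coefficients. Our estimates apply in either sense.

\section{Final System}

The linearization is carried out in Appendix~\ref{app:lin}. With
\begin{align}
q&=\sum wv+E\times B,\qquad Z_{cab}=\chi_{dc}\left(\epsilon_{ade}\sigma_{eb}+\epsilon_{bde}\sigma_{ae}\right),\\
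\mathcal G_{ab}&=(\curl\chi)_{ab}+\KK n_a\left(n_b\tr\psi-\psi_{bc}n_c\right),\label{G}
\end{align}
the gravitational variables obey
\begin{align}
\dot\psi&=s+\varphi\left(K+\tfrac13h\right)+\sigma\psi-\psi\sigma,\label{psi}\\
\dot\chi_{ab}&=(\curl s-\chi K)_{ab}+\epsilon_{bcd}Z_{cad}+\epsilon_{abc}\left(\tfrac13A_c-q_c\right)+\epsilon_{acd}A_cK_{bd},\label{chi}\\
\dot s_{ab}&=-\Theta s_{ab}-\mathcal G_{\langle ab\rangle}+D_{\langle a}A_{b\rangle}+\varphi\left(\dot\sigma_{ab}-\sigma_{ab}\right)-2B_{\langle a}\beta_{b\rangle},\label{s}\\
\dot\varphi&=D^2\varphi+\left(\dot\Theta-\tfrac23\Theta\right)\varphi-2\sigma\cdot s-B\cdot\beta-\frac12\sum\left(\rho\Delta+\frac{3\gamma-2}{\gamma-1}\gamma p\,y\right).\label{phi}
\end{align}
The electromagnetic and fluid variables obey
\begin{align}
\dot\beta&=-\curl E+\left(\sigma-\tfrac23\Theta\right)\beta+sB-\left(\tfrac23+2H_2\right)\varphi B,\label{beta}\\
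\dot E&=\curl\beta+\left(\sigma-\tfrac23\Theta\right)E+(\chi-\tr\chi)B+A\times B-J,\label{E}\\
w\dot v&=-\gamma p\,Dy-w(Kv+A)+\gamma p\,\Theta v+f,\label{v}\\
\dot y&=\dot\Delta=-D\cdot v-(1+\Theta)\varphi.\label{y}
\end{align}
The constraints are
\begin{align}
\chi&=(\curl\psi)^T-\tfrac12h\tr\curl\psi,\qquad\mathcal G_{[ab]}=0,\label{c1}\\
D_bs_{ab}+Z_{bab}&=\tfrac23A_a-q_a,\label{c2}\\
\tr\mathcal G&=\tfrac23\Theta\varphi-\sigma\cdot s-B\cdot\beta-\sum\left(\rho\Delta+\frac{\gamma p\,y}{\gamma-1}\right),\label{c3}\\
D\cdot\beta&=-\epsilon_{abc}\chi_{ba}B_c.\label{c4}
\end{align}
In the multifluid description there is also Gauss's law, $D\cdot E=\sum\rho_c\Delta$. In MHD that law only defines the charge density.

\begin{theorem}\label{th:system}
For each harmonic, Eqs.~\eqref{psi}--\eqref{y} with Eq.~\eqref{multi} or \eqref{mhd} form a closed linear system of ordinary differential equations. Its coefficients are smooth for as long as the background exists. Every first order perturbation solves it in the gauge \eqref{gauge}. Conversely, each solution that satisfies the constraints at $t_0$ solves all the linearized field equations.
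\end{theorem}

\begin{proof}
Spatial derivatives contribute only the factors \eqref{entries}, and $w>0$. Unless $\eta=0$, the quantities $f$ and $J$ are explicit. If $\eta=0$, we put $E=-v\times B$ and read Eq.~\eqref{E} as the definition of $J$. The coefficient of $\dot v$ in Eq.~\eqref{v} then becomes $wh+\BB^2N$, which is invertible. This proves regularity. Every perturbation is covered by Eq.~\eqref{heat} and Appendix~\ref{app:lin}.

For the converse, first evolve the data with unit lapse, using the spatial Einstein equations and the matter equations. These are also linear ordinary differential equations. Maxwell's constraints propagate, and $\sum f=J\times B$, so the total energy-momentum tensor is conserved. The contracted Bianchi identities then give a homogeneous linear system for the Einstein constraints, which remain zero. Transforming with Eq.~\eqref{heat} produces a solution of our system with the given data, and uniqueness completes the proof.
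\end{proof}

In our notation, the function by which the reduced equations of \cite{Semren} are divided is
\begin{equation}
\frac{\tilde k_\perp^2}{a_2^2}+\frac{2k_\parallel^2}{a_1^2}+2H_1(H_1-H_2).
\end{equation}
Theorem~\ref{th:system} shows that the perturbations are regular at its zeros, and at $k_\parallel=0$. The price is that we keep more variables, subject to constraints. For a scalar resistivity, our system is unchanged when $\epsilon_{abc}$, $\chi$, $E$, and $J$ all change sign. It therefore still separates into an even and an odd sector when the plasma is warm.

\section{Analyzing the Final System}

\subsection{A Uniform Energy Bound}

The usual fluid energy does not control $\Delta$ when the pressure vanishes, and estimating $\Delta$ from Eq.~\eqref{y} would cost a factor $k$. To avoid this loss we write
\begin{equation}
\Delta=\zeta-D\cdot\xi,\qquad\dot\xi=K\xi+v,\qquad\dot\zeta=-(1+\Theta)\varphi,\qquad\xi(t_0)=0,\label{xi}
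\end{equation}
where $\xi$ is the displacement of the fluid. This agrees with Eq.~\eqref{y}, since $(D\cdot\xi)\dot{}=D\cdot(\dot\xi-K\xi)$. We then define
\begin{equation}
\begin{split}
W={}&\|\psi\|^2+a^2\left(\|s\|^2+\|\chi\|^2\right)+a^3\|\varphi\|^2+a^4\left(\|\beta\|^2+\|E\|^2\right)\\
&+\sum\left[a^4\left(w\|v\|^2+\gamma p\|y\|^2\right)+a^3\rho\left(\|\zeta\|^2+a^{-2}\|\xi\|^2\right)\right],
\end{split}
\end{equation}
and the two non-negative dissipation rates
\begin{equation}
\mathcal D=a^3\|A\|^2,\qquad\mathcal Q=a^4\left(\langle J,E\rangle-\sum\langle v,f\rangle\right).
\end{equation}
The value $W_0=W(t_0)$ depends only on the initial data, since $\varphi=\delta\Theta$ and $\zeta(t_0)=\Delta(t_0)$.

\begin{theorem}\label{th:bound}
On an asymptotically de Sitter background there is a constant $C$ such that every first order perturbation satisfies
\begin{equation}
W(t)+\int_{t_0}^t(\mathcal D+\mathcal Q)\,dt'\leq CW_0\qquad\text{for all }t\geq t_0.\label{main}
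\end{equation}
The constant is independent of $k_\parallel$, $k_\perp$, $\eta$, $\nu_{ij}$, and $\rho_{c(i)}$. On a compact time interval, the same statement holds for any background and any $\Lambda$.
\end{theorem}

\begin{proof}
We use Lemma~\ref{lem} throughout. Let $R$ stand for any term satisfying
\begin{equation}
|R|\leq C\left(a^{-1}W+a^{-1/2}\sqrt{W\mathcal D}\right).
\end{equation}
From the definitions, $\|A\|=a^{-3/2}\sqrt{\mathcal D}$ and $\|q\|\leq Ca^{-7/2}\sqrt W$.

\emph{Shear and connection.} Equations \eqref{chi} and \eqref{s} have the form
\begin{equation}
(a\chi)\dot{}=a(\curl s+F_\chi),\qquad (as_{ab})\dot{}=a\left(-\tfrac23\Theta s_{ab}-(\curl\chi)_{\langle ab\rangle}+D_{\langle a}A_{b\rangle}+F_{s\,ab}\right),
\end{equation}
where $\|F_s\|\leq Ca^{-2}\sqrt W$ and $\|F_\chi\|\leq C(a^{-2}\sqrt W+\|A\|)$. We pair them with $a\chi$ and $as$. The curls cancel, and the $F$ terms are of type $R$. By Eq.~\eqref{c2},
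\begin{equation}
\langle s,DA\rangle=-\tfrac23\|A\|^2+\langle q_a+Z_{bab},A_a\rangle,
\end{equation}
and $\|q\|+\|Z\|\leq Ca^{-3}\sqrt W$. Hence
\begin{equation}
\frac12\frac{d}{dt}\left[a^2\left(\|s\|^2+\|\chi\|^2\right)\right]=-\tfrac23\Theta a^2\|s\|^2-\tfrac23a^2\|A\|^2+R.\label{e1}
\end{equation}

\emph{Lapse.} We pair Eq.~\eqref{phi} with $a^3\varphi$. The terms $\dot\Theta\varphi$, $\sigma\cdot s$, $B\cdot\beta$, and $py$ have norms at most $Ca^{-3}\sqrt W$, so they contribute to $R$. In the density term we integrate by parts. Since $a^3\rho$ is constant,
\begin{equation}
a^3\rho\,|\langle\varphi,\Delta\rangle|=a^3\rho\,|\langle\varphi,\zeta\rangle+\langle A,\xi\rangle|\leq\sqrt{a^3\rho}\left(a^{-3/2}W+a^{-1/2}\sqrt{W\mathcal D}\right)
\end{equation}
is also of type $R$. The derivative of $\xi$ has thus been moved onto the lapse, where $\mathcal D$ controls it. We obtain
\begin{equation}
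\frac12\frac{d}{dt}\left[a^3\|\varphi\|^2\right]=-\mathcal D-\tfrac16\Theta a^3\|\varphi\|^2+R.\label{e2}
\end{equation}

\emph{Fields and fluids.} We pair Eqs.~\eqref{beta}--\eqref{y} with $a^4\beta$, $a^4E$, $a^4v$, and $a^4\gamma p\,y$, and use $\dot p=-\gamma p\Theta$ and $\dot w=-(w+\gamma p)\Theta$. The curls cancel, and so do the terms with $Dy$ and $D\cdot v$. The terms with $J$ and $f$ add up to $-\mathcal Q$. Those with $\sigma$ are at most $Ca^{-2}W$. The couplings to the gravitational variables are at most
\begin{equation}
C\sqrt W\left[a^2|\BB|\left(\|s\|+\|\chi\|+\|\varphi\|+\|A\|\right)+\sum a^2\left(\sqrt w\,\|A\|+\sqrt p\,\|\varphi\|\right)\right].
\end{equation}
This is of type $R$, because $a^2\BB$ and $a^2\sqrt p$ are bounded and $a^2\sqrt w\leq Ca^{1/2}$. Collecting the terms with $\Theta$ gives
\begin{equation}
\begin{split}
&\frac12\frac{d}{dt}\left[a^4\left(\|\beta\|^2+\|E\|^2+\sum\left(w\|v\|^2+\gamma p\|y\|^2\right)\right)\right]\\
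&\qquad=-\mathcal Q-\frac{\Theta a^4}{6}\sum\left[(w-3\gamma p)\|v\|^2+(3\gamma-4)\gamma p\|y\|^2\right]+R.
\end{split}\label{e3}
\end{equation}

\emph{Remaining variables.} Equations \eqref{psi} and \eqref{xi}, with $(\xi/a)\dot{}=(\sigma\xi+v)/a$, give
\begin{equation}
\|\dot\psi\|+\sum\sqrt{a^3\rho}\left(\|\dot\zeta\|+\|(\xi/a)\dot{}\,\|\right)\leq Ca^{-1}\sqrt W.
\end{equation}
The derivative of the rest of $W$ is therefore of type $R$.

\emph{Conclusion.} We have $w-3\gamma p=\rho-(3\gamma-4)\gamma p/(\gamma-1)$. This is non-negative if $\gamma=4/3$. Otherwise it is eventually positive, since $p/\rho\to0$. Hence there is a time $T$ after which $\Theta\geq0$ and all the terms with $\Theta$ in Eqs.~\eqref{e1}, \eqref{e2}, and \eqref{e3} are non-positive. Before $T$ they are of type $R$. Adding the estimates, and using $Ca^{-1/2}\sqrt{W\mathcal D}\leq\frac12\mathcal D+\frac12C^2a^{-1}W$, we find
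\begin{equation}
\dot W+\mathcal D+2\mathcal Q\leq Ca^{-1}W.
\end{equation}
Since $1/a$ is integrable, Gr\"onwall's inequality proves Eq.~\eqref{main}. No wave number has appeared, and the law for $f$ and $J$ entered only through Eq.~\eqref{diss}. On a compact interval, the bounds \eqref{decay} hold automatically, with the integral restricted to that interval.
\end{proof}

\subsection{Generated Magnetic Fields}

On an asymptotically de Sitter background, Theorem~\ref{th:bound} gives
\begin{equation}
\|\psi\|\leq C\sqrt{W_0},\qquad\|s\|\leq\frac{C\sqrt{W_0}}{a},\qquad\|\beta\|+\|E\|\leq\frac{C\sqrt{W_0}}{a^2}.\label{cor}
\end{equation}
The relative perturbation of the metric stays bounded and the shear decays. In this sense the background is linearly stable. The magnetic perturbation decays at least at the adiabatic rate, with one constant for all length scales and conductivities.

For a single harmonic, each spatial derivative costs at most a factor $C(1+k)/a$. Equation \eqref{beta} then gives $\|(a^2\beta)\dot{}\,\|\leq C(1+k)\sqrt{W_0}/a$. The comoving field therefore freezes at a value $\beta_\infty$, with
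\begin{equation}
\|a^2\beta-\beta_\infty\|\leq C(1+k)\sqrt{W_0}/a.
\end{equation}

Gauge invariant quantities are bounded as well. The gradient of the field strength in the rest frame of a fluid is $\mathcal B_a=D_a(n\cdot\beta)+\dot\BB v_a$. The magnetic part of the Weyl tensor relative to the slices is $H_{ab}=(\curl\sigma)_{(ab)}$, which is $(\curl s)_{(ab)}$ plus contractions of $Z$. Both vanish on the background, and
\begin{equation}
\|\mathcal B\|\leq\frac{C\sqrt{W_0}}{a^2}\left(\frac{1+k}{a}+\frac1{\sqrt{a^4w}}\right),\qquad\|H\|\leq\frac{C(1+k)\sqrt{W_0}}{a^2}.\label{weyl}
\end{equation}
Here $a^4w$ is bounded away from zero for each of our fluids.

The constant in Theorem~\ref{th:bound} depends only on $C_0$, on $T-t_0$, and on the number of fluids. It needs no lower bound on $\rho$, $p$, or $|\BB|$. The beat solutions of \cite{Semren}, which were derived on a frozen background, become resonant and grow linearly in time as the Alfv\'en speed tends to one. For a cold plasma this is the limit $\rho\to0$ at fixed $\BB$. The bound on $H$ is uniform in that limit when the background bounds are, so the resonant growth cannot persist.

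\subsection{Dependence on Perturbation Length Scale}

We now consider MHD with a scalar resistivity $\eta(t)$, on any background and on a fixed interval $[t_0,t_1]$. We let $k\to\infty$ with $k_\parallel/k_\perp$ fixed. Since $\tilde k_\perp-k_\perp=O(k^{-1})$, the matrices of Sec.~\ref{sec:harm} differ from those for plane waves by $O(k^{-1})$. We may thus label the harmonic coefficients as Cartesian components, also when $\kappa\neq0$. Put
\begin{equation}
\omega^2=\frac{k_\parallel^2}{a_1^2}+\frac{k_\perp^2}{a_2^2},\qquad S=\int_{t_0}^t\omega\,dt'.
\end{equation}
Choose a right-handed basis in which the wave vector is $(0,0,\omega)$ and $n=(\sin\theta,0,\cos\theta)$. Then $K_{33}=-\dot\omega/\omega$, and we write $\BB_\perp=\BB\sin\theta$. For a tensor $X$, let $X_+=(X_{11}-X_{22})/2$ and $X_\times=X_{(12)}$. The forward moving gravitational and electromagnetic amplitudes are
\begin{equation}
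g_+=\frac{s_+-\chi_\times}{2},\qquad g_\times=\frac{s_\times+\chi_+}{2},\qquad m_+=\frac{\beta_1-E_2}{2},\qquad m_\times=\frac{\beta_2+E_1}{2}.
\end{equation}
Reversing the sign of the second term in each numerator gives the backward moving amplitudes $\tilde g_P$ and $\tilde m_P$, where $P\in\{+,\times\}$. We drop $y$ if $p=0$, and $\xi$ and $\zeta$ if $\rho=0$.

\begin{theorem}\label{th:short}
Suppose that $W_0\leq1$. The following statements hold uniformly on $[t_0,t_1]$.

(a) If $\eta>0$ is independent of $k$, then
\begin{equation}
(g_P,m_P)=\sqrt{\frac{\omega}{\omega(t_0)a^3}}\;e^{-iS}\,(G,M)+O(k^{-1}),
\end{equation}
where $(G,M)$ has the same initial value as $(g_P,m_P)$ and solves
\begin{equation}
\dot G=-\tfrac12\BB_\perp M,\qquad\dot M=\BB_\perp G-\frac{M}{2\eta}.\label{two}
\end{equation}
The same holds for $(\tilde g_P,\tilde m_P)$ with $S$ replaced by $-S$. The error constant may depend on $\eta$.

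(b) If $\eta=0$, and $\beta$, $v$, $y$, $\psi$, and $\chi_{a3}$ are $O(k^{-1})$ at $t_0$, then $\beta=O(k^{-1})$.
\end{theorem}

The data in (b) describe a gravitational wave with shear of order one in an initially quiet plasma.

\begin{proof}
By Theorem~\ref{th:bound}, all variables in $W$ are $O(1)$. We write $O_1(\,\cdot\,)$ for a bound on the time integral of the absolute value. Replacing $\tilde k_\perp$ by $k_\perp$ changes the equations by $O(k^{-1})+O(|\varphi|)$.

\emph{Step 1: lapse and constraints.} Equations \eqref{phi} and \eqref{xi} give
\begin{equation}
\dot\varphi+\omega^2\varphi=\tfrac i2\omega\rho\,\xi_3+O(1).\label{phishort}
\end{equation}
Solving this equation and integrating in time, we get
\begin{equation}
\int_{t_0}^tk|\varphi|\,dt'\leq\frac Ck+C\int_{t_0}^t|\xi|\,dt'.\label{phiint}
\end{equation}
In particular, $\varphi=O_1(k^{-1})$ and $A=O_1(1)$. The curl maps the row $(X_{a1},X_{a2},X_{a3})$ to $i\omega(-X_{a2},X_{a1},0)$. Dividing $\mathcal G_{[ab]}=0$ and Eqs.~\eqref{c2}--\eqref{c4} by $\omega$ therefore shows that
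\begin{equation}
\chi_{31},\quad\chi_{32},\quad\chi_{11}+\chi_{22},\quad s_{13},\quad s_{23},\quad s_{33}-\tfrac23\varphi,\quad\chi_{12}-\chi_{21}+\rho\xi_3,\quad\beta_3
\end{equation}
are all $O(k^{-1})$. Up to this error, each component of $s$ and $\chi$ is a combination of $g_P$, $\tilde g_P$, $\varphi$, and $Y=(\chi_{a3},\psi,\xi)$. For a plane wave, $D_{\langle a}A_{b\rangle}$ has no $+$ or $\times$ part. Hence
\begin{equation}
\dot Y=O_1(1),\qquad\dot g_P=-i\omega g_P+O_1(1),\qquad\dot{\tilde g}_P=i\omega\tilde g_P+O_1(1).\label{osc}
\end{equation}

\emph{Step 2: non-resonant terms.} Call $X$ non-resonant if $\int_{t_0}^te^{iS}\lambda X\,dt'=O(k^{-1})$, uniformly in $t$, for every smooth $\lambda(t)$ that is independent of $k$. Suppose that $X=O(1)$ and $\dot X=-i\omega\mathsf AX+O_1(1)$, where the smooth matrix $\mathsf A(t)$ is independent of $k$ and never has the eigenvalue $1$. Then
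\begin{equation}
e^{iS}X=[i\omega(1-\mathsf A)]^{-1}\left[(e^{iS}X)\dot{}+O_1(1)\right],
\end{equation}
and one integration by parts shows that $X$ is non-resonant.

In case (a) we have $J=O(1)$. The criterion applies to $Y$ and $E_3$, with $\mathsf A=0$, and to $\tilde g_P$ and $\tilde m_P$, with $\mathsf A=-1$. It also applies to $(v,y)$, for which the eigenvalues are $0$ and $\pm\sqrt{\gamma p/w}$. Finally, Eq.~\eqref{phishort} gives
\begin{equation}
A_3=i\omega\varphi=-i\dot\varphi/\omega-\tfrac12\rho\xi_3+O(k^{-1}).
\end{equation}
Integrating the first term on the right by parts and using $\varphi=O_1(k^{-1})$, we see that $A$ is non-resonant too.

\emph{Step 3: resonant terms.} In the equations for $g_P$ and $m_P$, it now suffices to keep the terms containing these same amplitudes. We may thus take $s$ and $\chi$ to be symmetric, transverse, and trace-free, and $\beta$ and $E$ to be transverse. The rotation of the basis only brings in components with an index $3$, and does not contribute. For such $\chi$,
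\begin{equation}
\epsilon_{bcd}Z_{cad}=(\chi\sigma+2\sigma\chi)_{ab}-(\chi\cdot\sigma)h_{ab},
\end{equation}
whose $P$ component is $-\frac32\sigma_{33}\chi_P$. Together with $-(\chi K)_P=-\frac12(K_{11}+K_{22})\chi_P$, this gives $-K_{33}\chi_P$. For the $+$ polarization, the retained terms are therefore
\begin{align}
\dot s_+&\simeq i\omega\chi_\times-\Theta s_+-\BB_\perp\beta_1,&\dot\beta_1&\simeq i\omega E_2-(\Theta-K_{11})\beta_1+\BB_\perp s_+,\\
\dot\chi_\times&\simeq i\omega s_+-K_{33}\chi_\times,&\dot E_2&\simeq i\omega\beta_1-(\Theta-K_{22})E_2+\BB_\perp\chi_\times-E_2/\eta.
\end{align}
The $\times$ equations follow on replacing $(s_+,\chi_\times,\beta_1,E_2)$ by $(s_\times,-\chi_+,\beta_2,-E_1)$. Up to non-resonant terms, we obtain
\begin{align}
\dot g_P&\simeq-\left[i\omega+\tfrac12(\Theta+K_{33})\right]g_P-\tfrac12\BB_\perp m_P,\\
\dot m_P&\simeq-\left[i\omega+\tfrac12(\Theta+K_{33})\right]m_P+\BB_\perp g_P-m_P/(2\eta).
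\end{align}
The common bracket is removed by the prefactor in (a). The rescaled amplitudes then solve the integral form of Eq.~\eqref{two} up to $O(k^{-1})$. Gr\"onwall's inequality proves (a).

\emph{Step 4: the ideal case.} Eliminate $E$ and $J$ as in the proof of Theorem~\ref{th:system}. Then $X=(\beta,v,y)$ obeys $\dot X=-i\omega\mathsf AX+F$. The matrix $\mathsf A$ is self-adjoint for the norm
\begin{equation}
|X|_*^2=|\beta|^2+|E|^2+w|v|^2+\gamma p|y|^2,\qquad E=-v\times B,
\end{equation}
and its quadratic form is $2\operatorname{Re}[(\bar E\times\beta)_3+\gamma p\,\bar yv_3]$. The modulus of this form is at most
\begin{equation}
|\beta|^2+|E|^2+\sqrt{\gamma p/w}\left(w|v|^2+\gamma p|y|^2\right).
\end{equation}
This is less than $|X|_*^2$ when $v\neq0$, and the form vanishes when $v=0$. So the eigenvalues of $\mathsf A$ lie strictly between $-1$ and $1$.

By Step 1, both $F$ and $\dot Y$ have the form
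\begin{equation}
\sum_P\left(c_Pg_P+\tilde c_P\tilde g_P\right)+O\left(|X|+|Y|+k|\varphi|+k^{-1}\right),
\end{equation}
with smooth coefficients $c_P(t)$ and $\tilde c_P(t)$. Subtract from $X$ the quantity
\begin{equation}
\frac1{i\omega}\sum_P\left[(\mathsf A-1)^{-1}c_Pg_P+(\mathsf A+1)^{-1}\tilde c_P\tilde g_P\right]=O(k^{-1}),
\end{equation}
and treat $Y$ in the same way with $\mathsf A=0$. By Eq.~\eqref{osc}, this cancels the forcing by $g_P$ and $\tilde g_P$ up to $O_1(k^{-1})$. The term $-i\omega\mathsf A$ does not change the norm $|\ |_*$. Using Eq.~\eqref{phiint} and the assumed data, we find
\begin{equation}
|X|+|Y|\leq\frac Ck+C\int_{t_0}^t\left(|X|+|Y|\right)dt'.
\end{equation}
Gr\"onwall's inequality proves (b).
\end{proof}

Equation \eqref{two} does not contain $k$. For an incoming gravitational wave with $M(t_0)=0$, it gives
\begin{equation}
M(t)=\int_{t_0}^t\BB_\perp(t')G(t')\exp\left(-\int_{t'}^t\frac{dt''}{2\eta}\right)dt'.
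\end{equation}
Since $2|G|^2+|M|^2$ cannot increase, $|M|\leq2|G(t_0)|\max|\eta\BB_\perp|$. Now scale $\eta(t)$ by a small constant $\varepsilon$. Then $\dot G=O(\varepsilon)$, and an integration by parts gives, at each fixed $t>t_0$,
\begin{equation}
\lim_{k\to\infty}\frac{|m_P|}{|\BB|}=2\eta\sin\theta\,\sqrt{\frac{\omega}{\omega(t_0)a^3}}\;|g_P(t_0)|\,\left[1+O(\varepsilon)\right].\label{plateau}
\end{equation}
At fixed initial shear, the generated field thus has a non-zero limit as the wave length $L$ tends to zero, however small the positive resistivity is. At $\eta=0$ it is instead $O(L)$.

\section{Discussion}

For initial shear perturbations, the calculations in \cite{Semren} used $\eta(t_0)=10^{-3}$. With decreasing $L$ they showed a range of roughly linear scaling followed by a plateau. The ideal MHD analysis in \cite{Zunckel} predicts only the linear scaling on subhorizon scales. The resistivity was one of several possible causes listed in \cite{Semren}, and Theorem~\ref{th:short} shows that it is sufficient to produce the difference. An ideal plasma has no mode that keeps pace with a gravitational wave. In a resistive plasma, light propagates at high enough frequencies and is driven resonantly, until Ohmic damping limits it to the level \eqref{plateau}. This is a statement about the MHD model, whose Ohm's law neglects electron inertia. We have not compared numerical values with \cite{Semren}, where the variables refer to a different frame.

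Theorem~\ref{th:bound} also bears on the quadratic scaling reported for superhorizon modes \cite{TDM,Betschart,Zunckel,Semren}. On our backgrounds, $a^2\|\beta\|/\sqrt{W_0}$ is bounded independently of $L$. Unlimited growth of $a^2\beta$ with $L$ must therefore be matched by growth of the initial norm. Fixing the shear does not fix that norm. For example, a tensor mode on a flat FLRW background has the electric Weyl tensor $\omega^2\psi+\Theta s/3$. Setting this to zero at fixed $s$ makes the initial strain $\psi$ proportional to $L^2$. For the example in \cite{Semren} there is a further restriction: its sheets are spheres, and the tensor harmonics that are regular on them are all initially subhorizon (Appendix~\ref{app:bg}).

Our results are linear, and the bound for infinite times requires $\Lambda>0$. They do not exclude a finite amplification. The constant in Eq.~\eqref{main} can be large after a long era of deceleration. Moreover, the bound on $\beta/\BB$ that follows from Eq.~\eqref{cor} contains $1/|\BB(t_0)|$, which leaves room for a weak field to draw on the kinetic energy of the plasma.

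\section{Conclusions}

We have derived a regular closed system for first order perturbations of magnetized, homogeneous LRS class II cosmologies, with warm multifluid or MHD plasmas. When the background is asymptotically de Sitter, every solution obeys one energy bound for all future times, independently of its length scale and of the conductivity. These backgrounds are therefore linearly stable, and their magnetic perturbations cannot sustain superadiabatic growth. At short wave lengths, the field generated by a gravitational wave of given shear reaches an explicit plateau in resistive MHD and tends to zero in ideal MHD.

\appendix

\section{Linearized Equations}\label{app:lin}

On any slice, the derivative of a vector and the spatial Einstein tensor are given by
\begin{equation}
DV^a=dV^a+\epsilon_{abc}\Gamma^bV^c,\qquad d\Gamma^a+\tfrac12\epsilon_{abc}\Gamma^b\wedge\Gamma^c={}^3G_{ab}\,{*\theta^b}.\label{cartan}
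\end{equation}
Varying $d\theta^a+\epsilon_{abc}\Gamma^b\wedge\theta^c=0$ and taking the dual gives $\curl\psi=\chi^T-h\tr\chi$. This is equivalent to the first part of Eq.~\eqref{c1}. We also have $\delta(*\theta^b)=(h_{bc}\tr\psi-\psi_{cb})\,{*\theta^c}$, so the second equation in \eqref{cartan} gives
\begin{equation}
\delta\,{}^3G=\curl\chi-{}^3G\tr\psi+{}^3G\,\psi^T=\mathcal G.
\end{equation}
In particular, $\mathcal G$ is symmetric. Since $D_a$ annihilates the background tensors, the first equation in \eqref{cartan} gives
\begin{equation}
\delta(D_cB_a)=D_c\beta_a+\epsilon_{ade}\chi_{dc}B_e,\qquad\delta(D_c\sigma_{ab})=D_cs_{ab}+Z_{cab}.\label{var}
\end{equation}
Contracting the first of these yields Eq.~\eqref{c4} and $\delta(\curl B)=\curl\beta+(\chi-\tr\chi)B$.

In the next display, all symbols refer to the exact spacetime. The lapse is $\alpha$, and $\mu$, $P$, $q_a$, and $\pi_{ab}$ are the total energy density, pressure, energy flux, and anisotropic stress. The standard $3+1$ equations \cite{Gourgoulhon,EvE}, written in our triad, are
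\begin{align}
\partial_t\theta^a&=\alpha K_{ab}\theta^b,\label{x1}\\
\partial_t\sigma_{ab}&=D_{\langle a}D_{b\rangle}\alpha+\alpha\left(\pi_{ab}-\Theta\sigma_{ab}-{}^3G_{\langle ab\rangle}\right),\\
\partial_t\Theta&=D^2\alpha+\alpha\left[\Lambda-\tfrac13\Theta^2-\sigma\cdot\sigma-\tfrac12(\mu+3P)\right],\\
D_b\sigma_{ab}&=\tfrac23D_a\Theta-q_a,\qquad\tr{}^3G=\tfrac13\Theta^2-\tfrac12\sigma\cdot\sigma-\mu-\Lambda,\label{x4}\\
\partial_tB&=\alpha(K-\Theta)B-\curl(\alpha E),\qquad\partial_tE=\alpha(K-\Theta)E+\curl(\alpha B)-\alpha J.
\end{align}
We insert $\alpha=1+\varphi$, $\delta K=s+\varphi h/3$, and
\begin{equation}
\delta\mu=B\cdot\beta+\sum\left(\rho\Delta+\frac{\gamma p\,y}{\gamma-1}\right),\qquad\delta P=\tfrac13B\cdot\beta+\sum\gamma p\,y,\qquad\delta\pi_{ab}=-2B_{\langle a}\beta_{b\rangle}.
\end{equation}
This gives Eqs.~\eqref{psi}, \eqref{s}--\eqref{E}, \eqref{c2}, and \eqref{c3}.

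To obtain Eq.~\eqref{chi}, note that Eq.~\eqref{x1} is itself a variation of the triad, with the symmetric tensor $\alpha K$ in place of $\psi$. The curl of a symmetric tensor is trace-free, so $\partial_t\Gamma^a=(\curl\alpha K)_{ba}\theta^b$. The momentum constraint in Eq.~\eqref{x4} can be written as $2(\curl K)_{[ab]}=\epsilon_{abc}q_c$. Hence
\begin{equation}
\partial_t\Gamma^a=\left[\alpha(\curl K)_{ab}-\alpha\epsilon_{abc}q_c+\epsilon_{acd}K_{bd}D_c\alpha\right]\theta^b.
\end{equation}
Both sides vanish on the background. The perturbation of the left hand side is $(\dot\chi+\chi K)_{ab}\theta^b$, and Eq.~\eqref{var} then gives Eq.~\eqref{chi}.

Finally, a fluid with 4-velocity $U$ has, to first order, the acceleration $A+\dot v+Kv$ and the expansion $\Theta+\varphi+D\cdot v$. The pressure gradient in its rest frame is $D\delta p+\dot p\,v$. Euler's equation is therefore Eq.~\eqref{v}. Particle conservation and the adiabatic law $U^a\nabla_ap=-\gamma p\nabla_aU^a$ give Eq.~\eqref{y}.

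\section{A Background with Spherical Sheets}\label{app:bg}

The main example of \cite{Semren} has $p=0$ and $\Lambda=1$, with the initial values $\Sigma=0$, $\Theta=0.6$, $\mu=0.36$, and $\BB^2/2=0.036$. Equation \eqref{x4} gives $\KK(t_0)=1.24$, so the sheets are spheres. With $r=a_2/a_2(t_0)$, the $zz$ Einstein equation has the first integral
\begin{equation}
\dot r^2=-1.24+\frac{r^2}{3}+\frac cr-\frac{0.036}{r^2},\qquad c=1.316-\tfrac13.
\end{equation}
For $r\geq1$, the inequality between arithmetic and geometric means gives
\begin{equation}
\dot r^2>-1.24+\frac{r^2}{3}+\frac{0.94}{r}\geq-1.24+3\left(\frac{0.94^2}{12}\right)^{1/3}>0.
\end{equation}
Thus $r\to\infty$, and both $H_2$ and $\ddot r/\dot r$ tend to $1/\sqrt3$. Combining the $zz$ and $tt$ equations gives $H_1=\ddot r/\dot r+\rho/(2H_2)$. It follows that $(a_1/\dot r)\dot{}$ is a positive constant times $1/(r\dot r^2)$, which is integrable. Hence $a_1/\dot r$ stays positive and converges, $\rho\to0$, and $H_1\to1/\sqrt3$. The background is asymptotically de Sitter.

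On these spheres, $k_\perp^2/a_2^2=1.24\,\ell(\ell+1)$ at $t_0$, and tensor harmonics require $\ell\geq2$. In \cite{Semren} the initial wave vector has a parallel component twice as large as its perpendicular one, and the Hubble length is $L_H=3/\Theta(t_0)=5$. Regular tensor harmonics therefore have $L/L_H\leq2\pi/(5\sqrt{37.2})<0.21$, where $L=2\pi/\omega(t_0)$.

\end{document}
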